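\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\title{\bf Reaction-diffusion equations in periodic media:\\
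a short proof of the convergence to pulsating fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For periodic reaction-diffusion-advection equations of combustion or
bistable type, Guo, Hamel and Rossi proved that each regular boundary point of
the asymptotic invasion shape of a solution obeys a Freidlin-G\"artner formula,
and that a pulsating front appears in the direction of that point along a
sequence of times. We give a short, self-contained proof of this theorem and of
its corollaries. A nearest-point projection in space-time produces an entire
solution which is controlled on a half-space, and the front is then slid against
that solution. The front is never deformed, and nothing is used about it beyond
its definition. The proof also covers the boundary points at which the invasion
shape merely has a tangent half-space.
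\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{intro}

This note deals with the behavior at large time of the solutions of
\begin{equation}\label{eq}
\partial_tu=Lu+f(x,u),\quad t>0,\ x\in\R^N,\qquad
Lu:=\dv(A(x)\nabla u)+q(x)\cdot\nabla u.
\end{equation}
The standing assumptions are those of Guo, Hamel and Rossi~\cite{GHR1}. The
terms $A$, $q$, $f$ are $\Z^N$-periodic in $x$. The matrix $A$ is symmetric,
positive definite and of class $C^{1,\alpha}$, with $\alpha\in(0,1)$. The
drift $q$ is of class $C^1$, divergence free and of zero mean. The functions $f$
and $\partial_sf$ belong to $C^{0,\alpha}(\R^N\times[0,1])$, and
$f(\cdot,0)=f(\cdot,1)=0$. Initial conditions $u_0:\R^N\to[0,1]$ are measurable.
All solutions are classical and take values in $[0,1]$; those defined in
$\R\times\R^N$ are called {\em entire}.

The main results of~\cite{GHR1} say that pulsating fronts occur among the local
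limits of $u$ as $t\to+\infty$. Our purpose is to prove them by a simpler
argument. They are stated in Sections~\ref{sec11}-\ref{sec12}, with the numbers
they bear in~\cite{GHR1}. Section~\ref{sec2} describes the method and its
sources. The proofs occupy Section~\ref{sec3}. In Section~\ref{sec4} we derive
from the same lemmata the known Freidlin-G\"artner formula, which is needed only
for compactly supported data.

We write $B_r(x)$ for the open ball of $\R^N$ with center $x$ and radius $r$,
$B_r:=B_r(0)$, $\Sph:=\partial B_1$, and $\hat x:=x/|x|$ for $x\ne0$.

\subsection{The result for compactly supported initial conditions}\label{sec11}

Two hypotheses are in force in the whole note. The first one expresses the weak
stability of the states $0$ and $1$.

\begin{hypothesis}\label{H1}
For some $\delta\in(0,1/2)$, all the functions $f(x,\cdot)$, $x\in\R^N$, are
non-increasing in $[0,\delta]$ and in $[1-\delta,1]$.
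\end{hypothesis}

The main results of~\cite{GHR1} assume strict monotonicity in $[1-\delta,1]$,
which we will not need. The second hypothesis is the existence of pulsating
fronts with positive speeds.

\begin{hypothesis}\label{H2}
For each $e\in\Sph$, equation~\eqref{eq} has an entire solution
$$\phi_e(t,x)=U_e(x,x\cdot e-c^*(e)t),\qquad c^*(e)>0,$$
where $U_e$ is $\Z^N$-periodic in its first variable, and $U_e(x,-\infty)=1$,
$U_e(x,+\infty)=0$ uniformly in $x$.
\end{hypothesis}

We fix one such front in each direction, and we set
$$\cF_e:=\big\{\phi_e(t,\cdot+y):(t,y)\in\R\times\R^N\big\}\cup\{0,1\}.$$
The {\em $\Omega$-limit set} $\Omega(u)$ of a solution $u$ consists of the locally
uniform limits of the sequences $u(t_n,x_n+\cdot)$ with $t_n\to+\infty$ and
$x_n\in\R^N$. Those obtained with $x_n\neq0$ and $\hat x_n\to e$ form the subset
$\Omega_e(u)$. The solution is {\em invading} if $u(t,\cdot)\to1$ locally
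uniformly as $t\to+\infty$.

\begin{theorem}\label{th1}
If $u$ is invading and $u_0$ has compact support, then to each $e\in\Sph$ there
corresponds some $\nu\in\Sph$ with $\Omega_e(u)\supset\cF_\nu$.
\end{theorem}

\subsection{The results for general initial conditions}\label{sec12}

\begin{definition}\label{defW}
A set $\W\subset\R^N$, equal to the interior of its closure, is the
{\em asymptotic invasion shape} of a solution $u$ if, as $t\to+\infty$, the
function $x\mapsto u(t,tx)$ tends to $1$ locally uniformly in $\W$ and to $0$
locally uniformly in $\R^N\setminus\ol\W$.
\end{definition}

Let $z\in\partial\W$ and $\nu\in\Sph$. We say that $\W$ has an {\em interior ball}
at $z$ with normal $\nu$ if $B_r(z-r\nu)\subset\W$ for some $r>0$, and an
{\em exterior ball} at $z$ with normal $\nu$ if $B_r(z+r\nu)\cap\W=\emptyset$ for
some $r>0$. When both balls exist, their normals agree. Here is the main theorem.

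\begin{theorem}\label{th2}
Let $\W$ be the asymptotic invasion shape of a solution $u$. If $\W$ has an
interior and an exterior ball at $z\in\partial\W$, with normal $\nu$, then
\begin{equation}\label{concl}
z\cdot\nu=c^*(\nu)\qquad\text{and}\qquad\Omega_{\hat z}(u)\supset\cF_\nu.
\end{equation}
\end{theorem}

To treat less regular points, call $\cV_{\rm int}(z)$ the set of the limits
$\lim\nu_j$, where $\W$ has an interior ball with normal $\nu_j$ at
$z_j\in\partial\W$ and $z_j\to z$. Define $\cV_{\rm ext}(z)$ likewise with
exterior balls. We also say that $\W$ has a {\em tangent half-space} at $z$ with
normal $\nu$ if, for each $\varepsilon>0$, the points $x$ close enough to $z$ lie
in $\W$ when $(x-z)\cdot\nu<-\varepsilon|x-z|$, and outside $\ol\W$ when
$(x-z)\cdot\nu>\varepsilon|x-z|$.

\begin{corollary}\label{cor1}
Let $\W$ be the asymptotic invasion shape of a solution $u$, and let
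$z\in\partial\W$. Then~\eqref{concl} holds for all
$\nu\in\cV_{\rm int}(z)\cap\cV_{\rm ext}(z)$. In particular, it holds if $\W$ has
a tangent half-space at $z$ with normal $\nu$.
\end{corollary}

This contains~\cite[Corollary~1.6]{GHR1}, where both balls are required at the
same points~$z_j$. The last statement makes Theorem~\ref{th1} more precise, in
terms of
\begin{equation}\label{FG}
\W_0:=\bigcap_{\xi\in\Sph}\big\{x\in\R^N:x\cdot\xi<c^*(\xi)\big\},\qquad
w(e):=\inf_{\xi\in\Sph,\ \xi\cdot e>0}\frac{c^*(\xi)}{\xi\cdot e}.
\end{equation}

\begin{corollary}\label{cor2}
Let $u$ be as in Theorem~$\ref{th1}$. For each $e\in\Sph$, the infimum
in~\eqref{FG} is attained, and $\Omega_e(u)\supset\cF_\xi$ for every minimizer
$\xi$. If in addition $\partial\W_0$ is differentiable at every point, then
$\Omega(u)\supset\cF_\nu$ for all $\nu\in\Sph$.
\end{corollary}

\section{Comments on the method and on earlier work, and a complementary result}
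\label{sec2}

\paragraph{The earlier proof.}
The only previous proof of Theorem~\ref{th2} known to us is the original
one~\cite{GHR1}, which is also outlined in the survey~\cite{R2}. There the front
is bent into a radial function with a slowly varying speed, and corrected by
means of a periodic principal eigenfunction. The error terms are estimated in
order to locate the first contact point with $u$. This is done once for each of
the two balls. The argument draws on the monotonicity of the front, the
exponential decay of its profile and of the derivatives of that profile, an
expansion of the principal eigenvalue, an invasion theorem, and cone conditions
for $\W$. The passage to limits of normals further uses the continuity of
$c^*(e)$ and $\phi_e$ in $e$.

\paragraph{The present proof.}
We pass to the limit first, and compare with the front only when the geometry has
become flat. There are then no error terms, and none of the auxiliary results
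just listed is needed. The proof has two steps, each of which treats the two
balls together. In Lemma~\ref{lem:flat}, a ball of $\R^{1+N}$ is inflated until
it touches a level set of $u$. Seen from the contact point, $u$ converges to an
entire solution $v$ which is controlled on one side of a hyperplane moving with
speed $z\cdot\nu$. In Lemma~\ref{lem:slide}, we slide $\phi_\nu$ against $v$.
This gives an inequality between $z\cdot\nu$ and $c^*(\nu)$, and in case of
equality it exhibits $\phi_\nu$ as a limit of translates of $v$.

The obstacle to this plan is the combustion case $f=0$ in
$\R^N\times[0,\delta]$. The exterior ball directly gives only $v\le\delta$ ahead
of the hyperplane, with equality at one point, and this does not exclude the
constant solution $\delta$. A maximum principle in truncated cones,
Lemma~\ref{lem:cone}, shows that $v$ actually decays. The same lemma provides the
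comparison needed for the sliding.

\paragraph{Sources of the ideas.}
Touching a level set in order to get an entire solution bounded from below on a
moving half-space is the method of Rossi~\cite[Section~2]{R1}. The inequality
$c\ge c^*(\nu)$ of Lemma~\ref{lem:slide} is in substance his. Liouville-type
results for supercritical speeds, which concern the opposite inequality, appear
in~\cite[Section~2.3]{GHR2}. In those works the aim is to locate level sets. The
division of Theorem~\ref{th2} into two inequalities, each with a case of
equality, is taken from~\cite[Lemmata~3.3-3.4]{GHR1}. The sliding method is due
to Berestycki and Nirenberg~\cite{BN}, and our use of it follows that of
Berestycki and Hamel~\cite{BH1,BH2} for fronts. Testing an interface with smooth
sets is familiar from the viscosity approach~\cite{BS}, harmonic coordinates from
homogenization~\cite{BLP}, and the approximation of normals by projections from
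variational analysis~\cite{RW}. What we add is the observation that Rossi's
limiting procedure, run at exactly the critical speed, yields the front itself,
together with the space-time projection and the cone estimate that carry this
out.

\paragraph{The Freidlin-G\"artner formula.}
Theorem~\ref{th1} and Corollary~\ref{cor2} require the knowledge of the invasion
shape for compactly supported data. The formula below goes back to~\cite{FG} for
Fisher-KPP reactions and to~\cite{R1} for general ones. It is quoted
in~\cite{GHR1}. We prove it in Section~\ref{sec4}, along the lines of~\cite{R1},
so that this note depends on classical elliptic and parabolic theory only.

\begin{proposition}\label{proFG}
The function $c^*$ is lower semicontinuous in $\Sph$. Every invading solution
with compactly supported initial condition has the asymptotic invasion
shape~$\W_0$.
\end{proposition}

\section{Proofs of the main results}\label{sec3}

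\subsection{Proof of Theorem~\ref{th2}}\label{sec31}

We use the following classical facts, see e.g.~\cite{Fr}. Solutions which are
ordered at some time remain ordered afterwards. Two ordered entire solutions
which agree at one point are identical, by the strong maximum principle and
forward uniqueness. By interior estimates, a sequence of solutions defined for
$t>-T_n$, with $T_n\to+\infty$, has a subsequence converging to an entire
solution. Convergence of solutions is always meant locally uniformly. A
{\em translate} of a solution is a translate by an element of $\R\times\Z^N$,
and is again a solution.

Given a solution $u$ and $z\in\R^N$, let $\cE_z$ be the set of the limits of the
sequences $u(\cdot+t_n,\cdot+k_n)$ with $t_n\to+\infty$, $k_n\in\Z^N$ and
$k_n/t_n\to z$. This set contains the translates of its elements, and it is closed
by a diagonal argument. If $z\ne0$ and $v\in\cE_z$, then
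$v(t,\cdot+y)\in\Omega_{\hat z}(u)$ for all $(t,y)$. Since $0$ and $1$ are limits
of translates of any front, we see that
\begin{equation}\label{toOmega}
z\neq0\ \text{ and }\ \phi_\nu\in\cE_z\quad\Longrightarrow\quad
\Omega_{\hat z}(u)\supset\cF_\nu.
\end{equation}
If $t_n\to+\infty$ and $x_n\in\R^N$, we can write $x_n=k_n+y_n$ with $k_n\in\Z^N$
and $y_n\in[0,1]^N$. Along a subsequence, we then have
\begin{equation}\label{extract}
u(t_n+t,x_n+x)\to v(t,y+x)\quad\text{for all }(t,x)\in\R\times\R^N,
\end{equation}
with $v$ an entire solution and $y\in[0,1]^N$. Moreover $v\in\cE_z$ if
$x_n/t_n\to z$.

The following linear estimate contains the only barrier of the proof.

\begin{lemma}\label{lem:cone}
There is $K>0$, depending only on $A$ and $q$, with the following property. Let
$R\ge1$, $\gamma>0$, $T>0$, $m\ge0$, and let $\psi$ be of class $C^{1,2}$ near
the truncated cone
$$\Gamma:=\big\{(t,x):t_0-T\le t\le t_0,\ |x-x_0|\le R+\gamma(t_0-t)\big\}.$$
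Suppose that $\psi\le1$ in $\Gamma$, that $\psi\le m$ on the base
$\Gamma\cap\{t=t_0-T\}$, and that $\partial_t\psi\le L\psi$ in
$\Gamma\cap\{\psi>0\}$. Then
$$\psi(t_0,x_0)\le m+\frac KR\Big(1+\frac1\gamma\Big).$$
\end{lemma}

\begin{proof}
The function $Lx_i=\sum_j\partial_{x_j}A_{ji}+q_i$ is periodic, H\"older
continuous and of zero mean. The periodic kernel of the adjoint
$\dv(A\nabla\,\cdot)-q\cdot\nabla$ of $L$ consists of the constants. The Fredholm
alternative thus provides a periodic $C^2$ map $\chi:\R^N\to\R^N$ such that
$X(x):=x+\chi(x)$ satisfies $LX_i=0$ for all $i$. Put
$g(x):=2|X(x)-X(x_0)|^2+K$. Both $\chi$ and
$Lg=4\sum_i\nabla X_i\cdot A\nabla X_i$ are bounded, so we can fix $K$,
independently of $x_0$, so that
$$g(x)\ge|x-x_0|^2\quad\text{and}\quad Lg\le K\quad\text{in }\R^N.$$
With $\rho(t):=R+\gamma(t_0-t)$, the function
$$h:=\frac{g}{\rho^2}+\frac{K}{\gamma\rho}\qquad\text{satisfies}\qquad
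\partial_th-Lh=\frac{2\gamma g}{\rho^3}+\frac{K-Lg}{\rho^2}>0\ \text{ in }\Gamma,$$
and $h\ge1$ on the lateral boundary $|x-x_0|=\rho(t)$. Hence $\psi-m-h\le0$ on
the base and on the lateral boundary. At a positive maximum of $\psi-m-h$ in
$\Gamma$ we would have $\psi>0$ and $(\partial_t-L)(\psi-h)\ge0$, which is
impossible. Therefore $\psi(t_0,x_0)\le m+K/R^2+K/(\gamma R)$.
\end{proof}

We next introduce two classes of entire solutions. For $\nu\in\Sph$ and $c\in\R$,
we write $v\in\cS^-(\nu,c)$ if, for some $y\in[0,1]^N$,
\begin{equation}\label{S-}
v(0,y)\le1-\delta,\qquad
v(t,y+x)\ge1-\delta\ \text{ whenever }t<0\text{ and }x\cdot\nu<ct.
\end{equation}
For $c>0$, we write $v\in\cS^+(\nu,c)$ if, for some $y\in[0,1]^N$,
\begin{equation}\label{S+}
v(0,y)\ge\delta,\qquad
v(t,y+x)\le\frac KR\Big(1+\frac2c\Big)\ \text{ whenever }x\cdot\nu-ct>R\ge1.
\end{equation}

\begin{lemma}\label{lem:flat}
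Let $\W$ be the asymptotic invasion shape of $u$, let $z\in\partial\W$,
$\nu\in\Sph$ and $c:=z\cdot\nu$.
\begin{enumerate}
\item[{\rm(a)}] If $\W$ has an interior ball at $z$ with normal $\nu$, then
$\cE_z$ meets $\cS^-(\nu,c)$.
\item[{\rm(b)}] If $\W$ has an exterior ball at $z$ with normal $\nu$, and $c>0$,
then $\cE_z$ meets $\cS^+(\nu,c)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:slide}
Let $\nu\in\Sph$ and $c\in\R$.
\begin{enumerate}
\item[{\rm(a)}] If $v\in\cS^-(\nu,c)$, then $c\ge c^*(\nu)$.
\item[{\rm(b)}] If $c>0$ and $v\in\cS^+(\nu,c)$, then $c\le c^*(\nu)$.
\end{enumerate}
In either case, if $c=c^*(\nu)$, then $\phi_\nu$ is a limit of translates of $v$.
\end{lemma}

These lemmata are proved in Sections~\ref{sec32} and~\ref{sec33}. The theorem
follows from them at once.

\begin{proof}[Proof of Theorem~$\ref{th2}$]
Parts~(a) of the two lemmata give some $v\in\cE_z\cap\cS^-(\nu,z\cdot\nu)$ and
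the inequality $z\cdot\nu\ge c^*(\nu)>0$. In particular $z\ne0$. Parts~(b) then
give $z\cdot\nu\le c^*(\nu)$. Thus $z\cdot\nu=c^*(\nu)$, and $\phi_\nu$ is a limit
of translates of $v$. It therefore belongs to $\cE_z$, and~\eqref{toOmega}
applies.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:flat}}\label{sec32}

According to the case, define $G\subset\R^N$ and $F,H\subset\R^{1+N}$ by
$$\begin{array}{llll}
\text{(a)}\quad & G:=\W, & F:=\{t\ge1,\ u\le1-\delta\},\quad &
H:=\{x\cdot\nu<ct\},\\[3pt]
\text{(b)} & G:=\R^N\setminus\ol\W,\quad & F:=\{t\ge1,\ u\ge\delta\}, &
H:=\{x\cdot\nu>ct\}.
\end{array}$$
Let $\cC$ be the open cone $\{(t,x):t>0,\ x/t\in G\}$. By Definition~\ref{defW},
as $n\to+\infty$,
\begin{equation}\label{macro}
u(nP)\to1\text{ in case (a)},\quad u(nP)\to0\text{ in case (b)},\quad
\text{locally uniformly in }P\in\cC.
\end{equation}

\subsubsection*{The contact points}

For some $r>0$, the set $G$ contains $B_r(p)$, with $p=z-r\nu$ in case~(a) and
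$p=z+r\nu$ in case~(b). So $\cC$ contains the set where $|x-tp|-rt$ is negative.
This function vanishes at $Z:=(1,z)$ and is smooth nearby. Its gradient at $Z$ is
$(-c,\nu)$ in case~(a) and $(c,-\nu)$ in case~(b). Hence there is a small open
ball $\cB$ of $\R^{1+N}$, with center $Y$, such that
$$Z\in\partial\cB,\qquad\ol\cB\setminus\{Z\}\subset\cC,\qquad
H=\big\{Q\in\R^{1+N}:Q\cdot(Y-Z)>0\big\}.$$

Since $\W$ is the interior of its closure, $z$ is a limit of points of
$\R^N\setminus\ol\W$, as well as of points of $\W$. If $z'$ is a point of the
first kind in case~(a), or of the second kind in case~(b), then $(n,nz')\in F$
for $n$ large. Thus the closed set $F$ is not empty, and $\dist(nZ,F)=o(n)$. Let
$$P_n=(t_n,x_n)\ \text{ be a point of $F$ nearest to $nY$.}$$
Then $|P_n/n-Y|\le|Z-Y|+o(1)$. Every cluster point of $P_n/n$ therefore lies in
$\ol\cB$, and it lies outside $\cC$ by~\eqref{macro}. It follows that
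$P_n/n\to Z$.

\subsubsection*{The limit solution}

Let $\cB_n$ be the open ball with center $nY$ and radius $|P_n-nY|$. It does not
meet $F$. For $n$ large it is contained in $\{t>1\}$, because $\ol\cB$ is a
compact subset of $\{t>0\}$ and the radius of $\cB_n/n$ tends to that of $\cB$.
Hence, for $n$ large,
\begin{equation}\label{inball}
u>1-\delta\text{ in }\cB_n\text{ in case (a)},\qquad
u<\delta\text{ in }\cB_n\text{ in case (b)}.
\end{equation}
The condition $P_n+Q\in\cB_n$ reads $|Q|^2/n<2\,Q\cdot(Y-P_n/n)$. Consequently,
\begin{equation}\label{exhaust}
\text{if $\Delta\subset H$ is compact, then $P_n+\Delta\subset\cB_n$ for $n$ large.}
\end{equation}
Let $v\in\cE_z$ and $y$ be associated with $(t_n,x_n)$ by~\eqref{extract}. As
$P_n\in F$, we have $v(0,y)\le1-\delta$ in case~(a) and $v(0,y)\ge\delta$ in
case~(b). In case~(a), the rest of~\eqref{S-} follows
from~\eqref{inball}-\eqref{exhaust}, and the proof is finished.

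\subsubsection*{The decay in case (b)}

Fix $(t,x)$ and $R$ with $x\cdot\nu-ct>R\ge1$, and set $\gamma:=c/2$. The discs
$$\Delta:=\{t\}\times\ol{B_R(x)}\qquad\text{and}\qquad
\Delta':=\{-1\}\times\ol{B_\gamma}$$
are compact subsets of $H$. In particular we can fix $\sigma>0$ so small that
$Z+\sigma\Delta'\subset\cB$. Let $\Gamma_n$ be the truncated cone of
Lemma~\ref{lem:cone} with top $P_n+\Delta$, slope $\gamma$ and height
$T=\sigma n$. Its base is
$$\Sigma_n:=\{t_n+t-\sigma n\}\times\ol{B_{R+\gamma\sigma n}(x_n+x)}.$$
The discs $\Sigma_n/n$ converge to $Z+\sigma\Delta'$, so they eventually lie in a
fixed compact subset of $\cB$. Hence $\Sigma_n\subset\cB_n$ for $n$ large, and
$m_n:=\max_{\Sigma_n}u\to0$ by~\eqref{macro}. The top of $\Gamma_n$ also lies in
$\cB_n$ for $n$ large, by~\eqref{exhaust}, and so does the whole of $\Gamma_n$ by
convexity. By~\eqref{inball} and Hypothesis~\ref{H1}, we then have $f(x,u)\le0$,
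that is $\partial_tu\le Lu$, in $\Gamma_n$. Lemma~\ref{lem:cone} yields
$$u(t_n+t,x_n+x)\le m_n+\frac KR\Big(1+\frac2c\Big),$$
and~\eqref{S+} follows in the limit.\hfill$\Box$

\subsection{Proof of Lemma~\ref{lem:slide}}\label{sec33}

Write $c^*:=c^*(\nu)$ and $\phi^\tau:=\phi_\nu(\cdot+\tau,\cdot)$. For
$\tau\in\R$, set
$$(\ul v_\tau,\ol v_\tau):=(\phi^\tau,v)\ \text{ in case (a)},\qquad
(\ul v_\tau,\ol v_\tau):=(v,\phi^{-\tau})\ \text{ in case (b)},$$
and let $I$ be the set of those $\tau$ for which $\ul v_\tau\le\ol v_\tau$ in
$\R\times\R^N$. This set is closed. It is bounded from above, by the condition on
$v(0,y)$ in~\eqref{S-}-\eqref{S+}, since $\phi^\tau(0,y)\to1$ and
$\phi^{-\tau}(0,y)\to0$ as $\tau\to+\infty$.

\subsubsection*{Where the order can fail}

We claim that, for $\tau\notin I$, the set
$$D_\tau:=\big\{(t,x):\ul v_\tau>\ol v_\tau,\ \ \ul v_\tau>\delta,\ \
\ol v_\tau<1-\delta\big\}$$
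contains points with $t$ arbitrarily close to $-\infty$.

Suppose instead that $D_\tau\subset\{t>t_0\}$ for some $t_0$, and put
$\psi:=\ul v_\tau-\ol v_\tau$. At a point where $t\le t_0$ and $\psi>0$, the
values of $\ul v_\tau$ and $\ol v_\tau$ lie both in $[0,\delta]$ or both in
$[1-\delta,1]$. So $\partial_t\psi\le L\psi$ there, by Hypothesis~\ref{H1}. Take
$\gamma:=c^*/4$ in case~(a) and $\gamma:=c/4$ in case~(b). By Hypothesis~\ref{H2}
and by~\eqref{S+} respectively,
$$\max_{|x|\le2\gamma|t|}\ul v_\tau(t,x)\to0\quad\text{as }t\to-\infty.$$
Given $x_0\in\R^N$ and $R\ge1$, apply Lemma~\ref{lem:cone} with $m$ equal to the
maximum of $\ul v_\tau$ on the base of $\Gamma$. This base lies in
$\{|x|\le2\gamma|t|\}$ for $T$ large, so $m\to0$ as $T\to+\infty$. Letting
$T\to+\infty$ and then $R\to+\infty$, we get $\psi(t_0,x_0)\le0$. The same holds
with $t_0$ replaced by any earlier time, and at later times by comparison. Thus
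$\tau\in I$, and the claim is proved.

\subsubsection*{The inequality between the speeds}

By~\eqref{S-}-\eqref{S+} and the limits of $U_\nu$, there is $M>0$, independent of
$\tau$, such that every $(t,x)\in D_\tau$ with $t<0$ satisfies
\begin{equation}\label{strip}
\begin{array}{ll}
ct-M\le x\cdot\nu\le c^*(t+\tau)+M\quad&\text{in case (a)},\\[3pt]
c^*(t-\tau)-M\le x\cdot\nu\le ct+M&\text{in case (b)}.
\end{array}
\end{equation}
The lower bounds come from $\ol v_\tau<1-\delta$, and the upper ones from
$\ul v_\tau>\delta$. Fix $\tau\notin I$ and let $t\to-\infty$ in~\eqref{strip},
as the claim allows. We obtain $c\ge c^*$ in case~(a) and $c\le c^*$ in case~(b).

\subsubsection*{The case of equality}

Let $c=c^*$. By the claim and~\eqref{strip}, every $\tau\notin I$ satisfies
$c\tau+2M\ge0$. So $I$ is not empty, and it has a largest element $\tau^*$. For
each $n\ge1$, pick $(t_n,x_n)\in D_{\tau^*+1/n}$ with $t_n<0$. By~\eqref{strip},
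the sequence $x_n\cdot\nu-ct_n$ is bounded. Choose $k_n\in\Z^N$ with
$x_n-k_n\in[0,1]^N$, and set $s_n:=k_n\cdot\nu/c$. The translation by $(s_n,k_n)$
leaves every $\phi^\tau$ unchanged, and the points $(t_n-s_n,x_n-k_n)$ are
bounded. Along a subsequence, these points converge to some $Q$, and
$v(\cdot+s_n,\cdot+k_n)$ converges to an entire solution $v_\infty$.

In case~(a), we have $\phi^{\tau^*}\le v_\infty$ everywhere because $\tau^*\in I$,
and $\phi^{\tau^*}(Q)\ge v_\infty(Q)$ because $(t_n,x_n)\in D_{\tau^*+1/n}$. These
two entire solutions are ordered and agree at $Q$, hence
$v_\infty=\phi^{\tau^*}$. In case~(b), we have in the same way
$v_\infty\le\phi^{-\tau^*}$ with equality at $Q$, hence
$v_\infty=\phi^{-\tau^*}$. A further shift in time shows that $\phi_\nu$ is a
limit of translates of $v$.\hfill$\Box$

\subsection{Proofs of Corollaries~\ref{cor1} and~\ref{cor2}, and of
Theorem~\ref{th1}}\label{sec34}

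The regions in~\eqref{S-}-\eqref{S+} are defined by strict inequalities in
$(t,x,\nu,c)$. By compactness, we thus have the following property, in which
$c>0$ is required for the sign $+$:
\begin{equation}\label{stable}
\begin{array}{c}
\text{if $v_j\in\cS^\pm(\nu_j,c_j)$ and $(\nu_j,c_j)\to(\nu,c)$, then}\\[2pt]
\text{a subsequence of $(v_j)$ converges to an element of $\cS^\pm(\nu,c)$.}
\end{array}
\end{equation}

\begin{proof}[Proof of Corollary~$\ref{cor1}$]
If $v_j\in\cE_{z_j}$, $z_j\to z$ and $v_j\to v$, then $v\in\cE_z$ by a diagonal
argument. In view of~\eqref{stable}, Lemma~\ref{lem:flat}(a) therefore extends to
all $\nu\in\cV_{\rm int}(z)$, and Lemma~\ref{lem:flat}(b) to all
$\nu\in\cV_{\rm ext}(z)$ with $z\cdot\nu>0$. The proof of Theorem~\ref{th2} then
applies without change.

Assume now that $\W$ has a tangent half-space at $z$ with normal $\nu$. For $j$
large, $p_j:=z-\nu/j$ belongs to $\W$. Let $z_j$ be a point of $\partial\W$
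nearest to $p_j$, and $\zeta_j:=j(z_j-z)$. Then $\W$ has an interior ball at
$z_j$ with normal $(\nu+\zeta_j)/|\nu+\zeta_j|$. From $|z_j-p_j|\le|z-p_j|$ we get
$|\zeta_j|^2\le-2\,\zeta_j\cdot\nu$. In particular $z_j\to z$, and the tangency
gives $\zeta_j\cdot\nu=o(|\zeta_j|)$. Hence $\zeta_j\to0$ and
$\nu\in\cV_{\rm int}(z)$. The same argument with $p_j:=z+\nu/j$ gives
$\nu\in\cV_{\rm ext}(z)$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor2}$ and Theorem~$\ref{th1}$]
By Proposition~\ref{proFG}, $u$ has the asymptotic invasion shape $\W_0$, and
$c^*$ is lower semicontinuous. So $\min c^*>0$, and the infimum in~\eqref{FG} is
attained. Let $\xi$ be a minimizer. The point $z:=w(e)e$ is the one where the ray
of direction $e$ meets $\partial\W_0$, and $z\cdot\xi=c^*(\xi)>0$. Since
$\W_0\subset\{x\cdot\xi<c^*(\xi)\}$, there is an exterior ball at $z$ with normal
$\xi$. Lemma~\ref{lem:flat}(b) and the case of equality in Lemma~\ref{lem:slide}
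give $\phi_\xi\in\cE_z$. Then $\Omega_e(u)\supset\cF_\xi$ by~\eqref{toOmega}, which
proves in particular Theorem~\ref{th1}.

Suppose finally that $\partial\W_0$ is differentiable, and let $\nu\in\Sph$. The
function $x\cdot\nu$ attains its maximum over the compact convex set $\ol{\W_0}$
at some boundary point $z=w(e)e$. If $\xi$ is a minimizer for $w(e)$, then $\nu$
and $\xi$ are both outer normals of supporting hyperplanes at $z$. Hence
$\xi=\nu$, and $\cF_\nu\subset\Omega_e(u)\subset\Omega(u)$.
\end{proof}

\section{Proof of the Freidlin-G\"artner formula}\label{sec4}

\begin{proof}[Proof of Proposition~$\ref{proFG}$]
{\it Step 1: lower semicontinuity.} Let $\xi_j\to\xi$ in $\Sph$, with
$c^*(\xi_j)\to c<+\infty$. The asymptotic invasion shape of the solution
$\phi_{\xi_j}$ is the half-space $\{x\cdot\xi_j<c^*(\xi_j)\}$, so
$\cS^-(\xi_j,c^*(\xi_j))\ne\emptyset$ by Lemma~\ref{lem:flat}(a). Then
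$\cS^-(\xi,c)\ne\emptyset$ by~\eqref{stable}, and $c\ge c^*(\xi)$ by
Lemma~\ref{lem:slide}(a).

It follows that $\W_0$ is open. Being convex, it is the interior of its closure.
As it contains the origin, $\ol{\W_0}$ is the intersection of the closed
half-spaces $\{x\cdot\xi\le c^*(\xi)\}$.

\medskip\noindent
{\it Step 2: convergence to $0$ outside $\ol{\W_0}$.} Let $u$ be an invading
solution such that $u_0$ has compact support in $B_R$. Then $u<1$ for $t>0$, and
$u$ extends continuously by $0$ to $\{0\}\times\{|x|\ge R\}$. So the maximum of
$u$ on the compact set
$$\big([0,1]\times\partial B_R\big)\cup\big(\{1\}\times\ol{B_R}\big)$$
is less than $1$. Given $\xi\in\Sph$, take $\tau$ so large that
$u\le\phi_\xi(\cdot+\tau,\cdot)$ on this set. By comparison, this inequality holds
in $[0,1]\times\{|x|\ge R\}$, hence in $\{1\}\times\R^N$, hence for all $t\ge1$.
Thus $u(t,tx)\to0$ locally uniformly in $\{x\cdot\xi>c^*(\xi)\}$. These open
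half-spaces cover $\R^N\setminus\ol{\W_0}$.

\medskip\noindent
{\it Step 3: convergence to $1$ in $\W_0$.} Let $D\subset\W_0$ be a closed ball,
of radius $2r>0$. It suffices to find $n\in\N$ such that
\begin{equation}\label{lower}
u(n+s,sx)>1-\delta\quad\text{for all }s\ge0\text{ and }x\in D.
\end{equation}
Indeed, \eqref{lower} gives $u(t,tx)>1-\delta$ on any compact subset of the
interior of $D$ for $t$ large, and $\delta$ can be taken arbitrarily small in
Hypothesis~\ref{H1}.

Suppose that~\eqref{lower} fails for every $n$. Let $s_n$ be the least $s\ge0$ at
which it fails, and let $x_n\in D$ satisfy $u(n+s_n,s_nx_n)\le1-\delta$. Since $u$
is invading, $s_n\to+\infty$. Let $\nu_n$ be the unit vector pointing from the
center of $D$ to $x_n$ (any unit vector if $x_n$ is the center), so that
$B_r(x_n-r\nu_n)\subset D$. Along a subsequence, $x_n\to\bar x\in D$ and
$\nu_n\to\nu$. Put $c:=\bar x\cdot\nu$. Then $c<c^*(\nu)$, because
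$\bar x\in\W_0$.

Fix $(t,x)$ with $t<0$ and $x\cdot\nu<ct$, and put $h_n:=(x-tx_n)/(s_n+t)$. We have
$$(s_n+t)\big(|h_n|^2+2r\,h_n\cdot\nu_n\big)\to2r\,(x\cdot\nu-ct)<0,$$
so $x_n+h_n\in B_r(x_n-r\nu_n)\subset D$ for $n$ large. Since
$(s_n+t)(x_n+h_n)=s_nx_n+x$, the minimality of $s_n$ gives
$u(n+s_n+t,s_nx_n+x)>1-\delta$ for $n$ large. Applying~\eqref{extract} to the
points $(n+s_n,s_nx_n)$, we obtain an element of $\cS^-(\nu,c)$. This
contradicts Lemma~\ref{lem:slide}(a).
\end{proof}

\end{document}
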